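\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{Mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\tot}{\mathbin{\widetilde{\otimes}}}
\newcommand{\spp}{\mathrm{sp}_+}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\pr}{\mathrm{pr}}
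\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Weights in $p$-adic cohomology over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe and Caro proved that, over a finite field, the six operations and the intermediate extension respect the weights of arithmetic $\mathcal D$-modules with Frobenius structure. We prove this over a class of perfect fields which contains the perfect closure of every finitely generated field of characteristic $p$. Over these fields we also show that every absolutely simple overconvergent $F$-isocrystal with determinant of finite order is pure of weight $0$. The coefficients are not assumed to extend to a model of the variety. Among the perfect closures of function fields over algebraic extensions of $\F_p$, our class consists exactly of the fields over which weights can exist.
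\end{abstract}

\tableofcontents

\section*{Introduction}

Deligne's weights \cite{De80} measure the archimedean size of the Frobenius eigenvalues of an $\ell$-adic sheaf over a finite field. Their usefulness rests on two facts: the six operations respect them, and so does the intermediate extension, by a theorem of Gabber \cite{BBD}. On the $p$-adic side, the estimates for rigid cohomology with coefficients are due to Crew \cite{Cr98} and Kedlaya \cite{Ke06}. Abe and Caro \cite{AC} established both facts for overholonomic $F$-complexes of arithmetic $\mathcal D$-modules. Abe \cite{Ab18} then extended the formalism to certain stacks and proved the Langlands correspondence for isocrystals on curves. From this, Abe--Esnault \cite{AE} and Kedlaya \cite{Ke22} deduced that mixedness is automatic. In all these statements on weights the base field is finite.

The six operations themselves exist over every perfect field, and $\ell$-adic weights are not confined to finite fields. Over a finitely generated field, Huber \cite{Hu} and Morel \cite{Mo} define them for the complexes which extend to a model. Petrov \cite{Pe} showed, over number fields, that geometrically irreducible local systems extend in this way after a twist. In $p$-adic cohomology over an infinite field, there is Nakkajima's weight filtration on rigid cohomology with constant coefficients \cite{Na}, obtained by specializing the variety. For general coefficients one has to specialize the $F$-isocrystal too. This is the difficulty. An $F$-isocrystal over a perfect field $k$ is defined over the complete field $W(k)[1/p]$, so it involves infinitely many elements of $k$. It also has no connection in the direction of $k$. Hence one cannot simply apply \cite{AC} to the total space of a model.
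\bigskip

We now state the results. Call a perfect field $k$ of characteristic $p$ \emph{admissible} if each finite subset of $k$ lies in a subfield $k_1$ such that:
\begin{quote}
$(*)$\quad $k_1$ is the perfect closure of a finitely generated field, and every finite extension of $k_1$ inside $k$ has degree prime to $p$.
\end{quote}
The perfect closure of any finitely generated field is admissible. So is any algebraic extension of $\F_p$ not containing the $\Z_p$-extension of $\F_p$.

Fix $\iota\colon\overline{\Q}_p\cong\mathbb C$. An $F$-isocrystal on $\Spec k$ is $\iota$-mixed if, up to finite extensions, it is built from objects that can be specialized to finite fields and have a fixed weight there. A complex is $\iota$-mixed if its extraordinary fibers at closed points are. No uniformity in the point is required. See \ref{def-point} and \ref{def-complex} for the precise definitions.

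\begin{Mthm}
Let $k$ be admissible, and let $f$ be a morphism of realizable $k$-varieties.

(i) The functors $f_+$, $f_!$, $f^+$, $f^!$, $\DD$, $\tot$, $\otimes$ preserve $\iota$-mixed $F$-complexes. The functors $f_+$, $f^!$ preserve $D_{\geq w}$, and $f_!$, $f^+$ preserve $D_{\leq w}$. Duality exchanges $D_{\geq w}$ and $D_{\leq -w}$. Lower bounds on weights add under $\tot$, and upper bounds add under $\otimes$.

(ii) If $j$ is an immersion and $\M$ is an $F$-module which is $\iota$-pure of weight $w$, then so is $j_{!+}\M$.

(iii) Let $E$ be an overconvergent $F$-isocrystal on a smooth geometrically connected $k$-variety. If $E$ is absolutely simple and $\det E$ has finite order, then $E$ is $\iota$-pure of weight $0$. In general, after finite extensions of $k$ and of the coefficients, $E$ is a successive extension of objects $P\otimes V$, where $P$ is $\iota$-pure of weight $0$ and $V$ comes from $\Spec k$. If one closed fiber of $E$ is $\iota$-mixed, then $E$ is $\iota$-mixed.
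\end{Mthm}

For finite $k$, parts (i) and (ii) give back the main theorem of \cite{AC}, and (iii) is the theorem of Abe, Abe--Esnault and Kedlaya. For general $k$, part (iii) says that the theory reaches all coefficients, up to tensor factors from the base point. It is the analogue over $k$ of Deligne's conjecture \cite[1.2.10 (i)]{De80}.

One would like to allow every perfect field, but this is impossible. We show in \ref{sharp} that no notion of weight satisfies (i) when $k$ contains the $\Z_p$-extension of $\F_p$ or the field $\F_p(\!(t)\!)$. Consequently, if $k$ is the perfect closure of a finitely generated extension of an algebraic extension of $\F_p$, then admissibility is necessary and sufficient. We do not claim that it is necessary for all perfect fields.

The main step is Theorem \ref{spread}: on a curve, an absolutely simple $F$-isocrystal with unipotent monodromy is defined, up to a twist, over the Witt vectors of the perfection of a finitely generated ring. We regard the $F$-isocrystal as a fixed point of Frobenius pull-back on a moduli space of connections. Over finite fields this point of view was proposed by Deligne \cite{De15} and developed by Esnault--Groechenig \cite{EG} and Abe--Yu \cite{AY}. Over $k$, the fixed point condition is a nonlinear difference equation, and we prove that its solutions spread out. After this, the only results on weights that we borrow concern curves over finite fields.
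\bigskip

The paper is organized as follows. In \S1 we list the known results that we use. In \S2 we study difference equations and define weights. In \S3 we spread out $F$-isocrystals on curves and estimate their cohomology. In \S4 we prove the Main Theorem and discuss the hypothesis on $k$. The proof of (ii) adapts the Fourier argument of \cite[4.2.2]{AC}, which goes back to Kiehl--Weissauer \cite{KW}. Our version does not presuppose mixedness, so it also gives the stability under duality. The reduction of (iii) to curves uses a Tannakian idea from \cite{AE}.

\subsection*{Notation and convention}

We fix a finite extension $L\subset\overline\Q_p$ of $\Q_p$, with uniformizer $\varpi$ and residue field $\F_q$, and a perfect field $k\supset\F_q$. For a perfect $\F_q$-algebra $A$ put
\[
\V_A:=W(A)\otimes_{W(\F_q)}\mathcal O_L,\qquad K_A:=\V_A[1/p].
\]
We write $\sigma$ for the $q$-Frobenius of $A$ and for its $L$-linear lifting. Put $\V:=\V_k$ and $K:=K_k$. A \emph{$\varphi$-module over $A$} is a finite free $K_A$-module with a $\sigma$-linear bijection $\varphi$. Varieties are separated and of finite type over $k$. Those carrying $\mathcal D$-modules are realizable in the sense of \cite[1.1.3]{AC}, for example quasi-projective.

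All isocrystals are overconvergent. An $F$-isocrystal is \emph{absolutely simple} if its underlying isocrystal is simple with endomorphism ring $K$.

A \emph{finite base extension} replaces $(k,L)$ by a pair of finite extensions $(k',L')$, where $k'$ contains the residue field $\F_{q^f}$ of $L'$. It replaces $K$ by a finite extension $K'$, and $(E,\varphi)$ by $(E\otimes_KK',\varphi^f)$. An isocrystal over $K'$ is the same as one over $K$ with an action of $K'$ \cite[1.4.11]{Ab18}. Hence homomorphisms and cohomology of isocrystals are tensored with $K'$, and semisimplicity and absolute simplicity are preserved.

From \S2 until the end of \S4.3, the field $k$ is admissible.

\section{Preliminaries}

\subsection{Arithmetic $\mathcal D$-modules}
\label{six}

The results of \cite[\S1 and Appendix]{AC} hold over any perfect field; see also \cite[\S1]{Ab18}. Put $D(X):=F\text{-}D^{\mathrm b}_{\mathrm{ovhol}}(X/K)$. The objects of its heart are called \emph{modules}, and $\HH^m$ denotes the cohomology functor. If $a$ is the structural morphism of $X$, put $\omega_X:=a^!K$ and $H^m(X,\E):=\HH^ma_+\E$. For a finite extension $k'/k$, modules on $\Spec k'$ are $\varphi$-modules over $k'$. Between such points, pull-back and push-forward are extension and restriction of scalars. We use the following facts.

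\begin{enumerate}
\item[(F1)] Duality exchanges $f_+,f^!,\tot$ with $f_!,f^+,\otimes$. We have the base change isomorphism $g^!f_+\cong f'_+g'^!$ and the projection formula $f_+(\E\tot f^!\FF)\cong f_+\E\tot\FF$. The functor $f^!$ commutes with $\tot$, whose unit is $\omega$. If $f$ is proper, then $f_!\cong f_+$. If $f$ is smooth of relative dimension $d$, then $f^![-d]\cong f^+(d)[d]$, and this functor is t-exact. A closed immersion $i$ with complement $j$ gives a triangle $i_+i^!\to\mathrm{id}\to j_+j^!$. If $i_x^!\E=0$ for all closed points $x$, then $\E=0$. See \cite[1.1.8, 1.1.9, 1.3.2, 1.3.10, 1.3.11, 1.3.14, Appendix]{AC} and \cite[\S5]{Ab14}.

\item[(F2)] Modules have finite length, and $\DD$ is t-exact. The functor $f_+$ is right t-exact for affine $f$, and left t-exact for quasi-finite $f$. For a closed immersion $i\colon Z\to X$, the functor $i_+$ identifies modules on $Z$ with modules supported on $Z$. The functor $i^!$ is left t-exact, and $i_+\HH^0i^!\M$ is the largest submodule of $\M$ supported on $Z$. See \cite[1.2.13, 1.3.1, 1.3.2, 1.3.13]{AC}. It follows that $i^!\M$ lies in degrees $0$ and $1$ when $Z$ is defined by one equation.

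\item[(F3)] For an open immersion $j$, the module $j_{!+}\M\subset\HH^0j_+\M$ extends $\M$ and has no nonzero submodule supported on the complement. It is simple if $\M$ is, and $j_{!+}$ commutes with $\DD$. The restriction of a simple module to an open subset is simple or zero. See \cite[1.4.3--1.4.7]{AC}.

\item[(F4)] On a smooth variety $Y$ of dimension $d$, there is an exact fully faithful functor $\spp$ from $F$-isocrystals to modules. It commutes with finite \'etale push-forward. For $f\colon Y'\to Y$ with $Y'$ smooth of dimension $d'$, we have
\[
f^!\spp E\cong\spp(f^*E)[d'-d],\qquad \DD\,\spp E\cong\spp(E^\vee)(-d).
\]
For affine $Y$ we have $H^{m-d}(Y,\spp E)\cong H^m_\rig(Y,E)(d)$. Any module on any variety lies in the image of $\spp$ over a dense smooth open subset of the reduced variety. See \cite[1.2.14]{AC}, \cite{Ca06}, \cite{Ca07} and \cite[\S3, \S5]{Ab14}.
\end{enumerate}

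\subsection{Absolutely simple isocrystals}

On a smooth variety, restriction of isocrystals to a dense open subset is fully faithful, and subobjects extend \cite[5.2.1, 5.3.1]{Ke07}. Hence it preserves absolute simplicity. Let $L_r$ be the compositum of the extensions of $L$ of degree at most $r$. It is finite over $L$.

\begin{lem}
\label{decomp}
Let $E$ be an $F$-isocrystal of rank at most $r$ on a smooth geometrically connected variety. After a finite base extension with $L'=L_r$, it is a successive extension of $F$-isocrystals $E_i\otimes V_i$, where $E_i$ is an absolutely simple $F$-isocrystal and $V_i$ is a nonzero $\varphi$-module over $k$.
\end{lem}

\begin{proof}
The socle filtration of the underlying isocrystal is stable under Frobenius, so we may assume that this isocrystal is semisimple. Its endomorphism algebra $R$ acts faithfully on a fiber. Hence the center $S$ of $R$ is an \'etale $K$-algebra of dimension at most $r$.

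Frobenius acts on $S$ by a $\sigma$-linear ring automorphism. This preserves the integral closure of $\V$ in $S$, so $S$ has slope $0$. Therefore $S_0:=(S\otimes K_{\bar k})^{\varphi=1}$ is an \'etale $L$-algebra with $S_0\otimes_LK_{\bar k}=S\otimes_KK_{\bar k}$. The Galois group of $k$ acts on $S_0$ through a finite quotient. After enlarging $k$ and passing to $L_r$, the algebra $S$ is thus spanned by idempotents fixed by Frobenius.

Since $k$ is perfect, a central simple $K$-algebra is split by a finite unramified extension. After enlarging $k$ again, $E$ is therefore a direct sum of $F$-isocrystals whose underlying isocrystals are $E_i^{\oplus m_i}$, with $E_i$ simple and $\End(E_i)=K$. By Krull--Schmidt, $F^*E_i\cong E_i$. Choose such an isomorphism, and let $V_i$ be the $\varphi$-module of homomorphisms of isocrystals $E_i\to E$.
\end{proof}

\subsection{Isocrystals on curves}

\begin{empt}
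\label{curves}
Let $X$ be a smooth projective geometrically connected curve over $k$, let $Z\subset X(k)$ be finite and nonempty, and put $C:=X\setminus Z$. Let $(\X,\ZZ)$ be a lifting over $W(k)$. An isocrystal on $C$ is called \emph{unipotent} if it has unipotent monodromy along $Z$.
\begin{enumerate}
\item[(C1)] An $F$-isocrystal on a smooth connected curve acquires unipotent monodromy at infinity on some finite, generically \'etale cover by a smooth connected curve \cite{Ke03}.

\item[(C2)] Unipotent isocrystals are stable under subquotients. They are equivalent to vector bundles on $\X_K$ with a convergent connection having logarithmic poles along $\ZZ_K$ and nilpotent residues \cite[3.2.20, 6.4.5]{Ke07}. Convergence passes to horizontal subbundles.

\item[(C3)] Unipotent $F$-isocrystals correspond to locally free logarithmic crystals $\E$ on $(X,Z)$, with coefficients in $\V$ and taken up to isogeny, endowed with an isomorphism $F^*\E[1/p]\cong\E[1/p]$. The logarithmic de Rham cohomology is $H^*_\rig(C,E)$, compatibly with Frobenius \cite{LT}, \cite{Sh}.
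\end{enumerate}
For such an $E$ and $z\in Z$, let $E_z$ be the fiber of the logarithmic bundle and $N_z$ the residue. The graded pieces $\gr_iE_z$ of the monodromy filtration of $N_z$ are $\varphi$-modules. The $\varphi$-module $\coker N_z$ is a successive extension of quotients of the $\gr_iE_z$ with $i\geq0$. We put
\[
H^1_{\mathrm{par}}(C,E):=\ker\Bigl(H^1_\rig(C,E)\xrightarrow{\ \mathrm{res}\ }\bigoplus_{z\in Z}(\coker N_z)(-1)\Bigr).
\]
\end{empt}

\begin{thm}[Abe, Crew, Kedlaya]
\label{finite}
Assume that $k$ is finite, and let $E$ be a unipotent $F$-isocrystal on $C$.

(i) If $E$ is absolutely simple, it is pointwise $\iota$-pure of some weight.

(ii) If $E$ is pointwise $\iota$-pure of weight $0$, then $\gr_iE_z$ is $\iota$-pure of weight $i$, and $H^1_{\mathrm{par}}(C,E)$ is $\iota$-pure of weight $1$.
\end{thm}

Part (i) is a consequence of \cite[4.2.2]{Ab18}; see also \cite{AE} and \cite{Ke22}. The first half of (ii) is \cite[10.8]{Cr98}, in the form of \cite[3.3.5]{AC}. For the second half, $H^1_{\mathrm{par}}$ is the image of $H^1_{\rig,c}\to H^1_\rig$ by \cite[9.5]{Cr98}. By the main theorem of \cite{Ke06}, the source of this map has weights $\leq1$ and the target has weights $\geq1$.

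\section{Mixed complexes}

The definition of weights needs some knowledge of which objects over $K$ can be specialized to finite fields. The first subsection provides it.

\subsection{Difference equations over an admissible field}

\begin{lem}
A finite extension $k'=k(\alpha)$ of $k$ is admissible.
\end{lem}

\begin{proof}
Take $k_1\subset k$ satisfying $(*)$ and containing the coefficients of the minimal polynomial of $\alpha$. Every finite subset of $k'$ lies in $k_1(\alpha)$ for some such $k_1$. Let $k_2$ be the algebraic closure of $k_1$ in $k$. Then $k/k_2$ is regular, and hence so is $k'/k_2(\alpha)$. A finite extension of $k_1(\alpha)$ in $k'$ therefore lies in $l(\alpha)$, for some finite $l/k_1$ inside $k$. The degree $[l(\alpha):k_1(\alpha)]=[l:k_1]$ is prime to $p$.
\end{proof}

\begin{empt}
Let $\mathcal A$ be the directed set of perfections of finitely generated $\F_q$-subalgebras of $k$. To \emph{enlarge} $A\in\mathcal A$ is to replace it by a larger member of $\mathcal A$. We call $A$ \emph{good} if it is normal and its fraction field satisfies $(*)$. Good rings are cofinal in $\mathcal A$. Put
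\[
\Lambda:=\bigcup_{A\in\mathcal A}\V_A,\qquad K_\circ:=\Lambda[1/p],\qquad \Lambda\langle T\rangle:=\bigcup_{A\in\mathcal A}\V_A\langle T\rangle,
\]
where $T$ is a finite family of variables and $\V_A\langle T\rangle$ is the $p$-adic completion of $\V_A[T]$.

The ring $\V_A$ is closed in $\V$, and $\V_A\cap\varpi\V=\varpi\V_A$. An element of $\V_A$ with nonzero reduction $a$ is a unit in $\V_{A[1/a]}$. Hence $\Lambda$ is a discrete valuation ring with completion $\V$. It is henselian, being a filtered union of $\varpi$-adically complete rings. In particular, the field $K_\circ$ is dense and algebraically closed in $K$.
\end{empt}

\begin{lem}
\label{modp}
Let $v$ be a $\sigma$-linear or $\sigma^{-1}$-linear endomorphism of $k^n$. For every sufficiently large good $A$, the conditions $z\in k^n$ and $z-v(z)\in A^n$ imply $z\in A^n$.
\end{lem}

\begin{proof}
A change of basis is defined over any large $A$. By Fitting's lemma, we may thus assume that $v$ is nilpotent or bijective. In the first case, $(1-v)^{-1}=\sum v^i$ preserves $A^n$.

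In the second case, the equation $z-v(z)=b$ is equivalent to $z-v^{-1}(z)=-v^{-1}(b)$. So we may assume that $v=U\sigma$ with $U\in\mathrm{GL}_n(A)$. For $b\in A^n$, the equation $z-U\sigma(z)=b$ then defines a finite \'etale $A$-scheme. Take $A$ so large that $A^n$ contains the finitely many solutions in $k^n$ for $b=0$.

Let $z\in k^n$ be a solution for some $b\in A^n$. Its coordinates generate a finite extension $l$ of $k_1:=\mathrm{Frac}\,A$, of degree prime to $p$. Then $z_1:=[l:k_1]^{-1}\mathrm{Tr}_{l/k_1}(z)$ is also a solution. It lies in $A^n$ because $A$ is normal. Since $z-z_1$ is a solution for $b=0$, we get $z\in A^n$.
\end{proof}

\begin{prop}
\label{key}
Let $T,T'$ be two families of $n$ variables, $G\in\Lambda\langle T,T'\rangle[1/p]^n$, and $x\in\V^n$. Assume that $G(x,\sigma x)=0$ and that $J:=\frac{\partial G}{\partial T}(x,\sigma x)$ lies in $\mathrm{GL}_n(K)$. Then $x\in\Lambda^n$.
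\end{prop}

\begin{proof}
Put $J':=\frac{\partial G}{\partial T'}(x,\sigma x)$, and consider the $\sigma$-linear endomorphism $u:=-J^{-1}J'\sigma$ of $K^n$. Write $K^n=V_+\oplus V_-$, where $V_+$ is the sum of the nilpotent part and the part of slopes $\geq0$, and $V_-$ is the part of slopes $<0$. There is a $u$-stable lattice in $V_+$ and a $u^{-1}$-stable lattice in $V_-$. Bases of these lattices give $P\in\mathrm{GL}_n(K)$ with $P^{-1}\circ u\circ P=\diag(B_+,B_-^{-1})\sigma$, where $B_\pm$ have entries in $\V$. For $Q:=\diag(1,B_-)P^{-1}J^{-1}$ we obtain
\[
QJP=\diag(1,B_-),\qquad QJ'\sigma(P)=-\diag(B_+,1).
\]
Replace $P$ and $Q$ by nearby elements of $\mathrm{GL}_n(K_\circ)$, so that these equalities remain true modulo $\varpi$.

For a large integer $N$, write $x=a+\varpi^NPy$ with $a\in\Lambda^n$ and $y\in\V^n$. Put
\[
G_1(Y,Y'):=\varpi^{-N}Q\,G\bigl(a+\varpi^NPY,\ \sigma a+\varpi^N\sigma(P)Y'\bigr).
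\]
If $N$ is large enough, the terms of degree $\geq2$ of $G_1$ are divisible by $\varpi$, and its linear part is congruent modulo $\varpi$ to
\[
\lambda(Y,Y'):=\diag(1,B_-)Y-\diag(B_+,1)Y'.
\]
The constant term is integral, since $G_1(y,\sigma y)=0$. Thus $G_1\in\V_A\langle Y,Y'\rangle^n$ for some $A$. On $k^n$, the two components of $z\mapsto\lambda(z,\sigma z)$ are
\[
z_+-B_+\sigma(z_+)\qquad\text{and}\qquad-\sigma\bigl(z_--\sigma^{-1}(B_-z_-)\bigr).
\]
By Lemma \ref{modp}, we can enlarge $A$ once and for all so that $\lambda(z,\sigma z)\in A^n$ implies $z\in A^n$.

Suppose that $y=y'+\varpi^mz$ with $m\geq0$, $y'\in\V_A^n$ and $z\in\V^n$. Then
\[
0=G_1(y,\sigma y)\equiv G_1(y',\sigma y')+\varpi^m\lambda(z,\sigma z)\pmod{\varpi^{m+1}}.
\]
As $G_1(y',\sigma y')\in\V_A^n$, the reduction of $\lambda(z,\sigma z)$ lies in $A^n$. Hence so does the reduction of $z$, and $y\in\V_A^n+\varpi^{m+1}\V^n$. By induction on $m$, we conclude that $y\in\V_A^n$.
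\end{proof}

\subsection{Mixedness over a point}

A \emph{model} of a $\varphi$-module $V$ over $k$ is a $\varphi$-module $V_A$ over some $A\in\mathcal A$ with $V_A\otimes K=V$. At a closed point $s$ of $\Spec A$ it has a fiber $V_s$, which is a $\varphi$-module over the finite field $\kappa(s)$.

\begin{lem}
\label{models}
Let $V,V'$ be $\varphi$-modules over $k$ with models over $A$. Every subobject of $V$, and every morphism $V\to V'$, is defined over $K_\circ$. Hence it is defined over $K_A$ after enlarging $A$.
\end{lem}

\begin{proof}
By taking graphs, it suffices to treat a subobject $W$. After permuting a basis of $V_A$, the subspace $W$ is the graph of a matrix $x$ with entries in $\V$. Let $\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ be the corresponding block matrix of $\varphi$. The equality $\varphi(W)=W$ says that $a+b\sigma(x)$ is invertible and that $x(a+b\sigma(x))=c+d\sigma(x)$. Apply Proposition \ref{key} to $G=T(a+bT')-c-dT'$.
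\end{proof}

\begin{dfn}
\label{def-point}
Let $L'\subset\overline\Q_p$ be finite over $L$, and consider $\varphi$-modules with an $L$-linear action of $L'$.

(i) Over a field $\kappa$ with $q^n$ elements, such a module is free over $K_\kappa\otimes_LL'$, and the characteristic polynomial of $\varphi^n$ has coefficients in $L'$. The module is \emph{$\iota$-pure of weight $w$} if every root $\alpha$ satisfies $|\iota\alpha|=q^{nw/2}$.

(ii) Over $k$, such a module is \emph{strictly $\iota$-pure of weight $w$} if it has an $L'$-stable model all of whose closed fibers are $\iota$-pure of weight $w$.

(iii) Let $I\subset\R$. A $\varphi$-module $V$ over $k$ is \emph{$\iota$-mixed with weights in $I$} if, for some finite extensions $k'/k$ and $L'/L$, the module $V\otimes_KK_{k'}\otimes_LL'$ is a successive extension of strictly $\iota$-pure modules with weights in $I$. For $I=\R$ we say \emph{$\iota$-mixed}, and for $I=\{w\}$ we say \emph{$\iota$-pure of weight $w$}.
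\end{dfn}

From now on we omit $\iota$. The phrase ``has weights in $I$'' includes the assertion of mixedness.

\begin{lem}
\label{point}
(i) Having weights in $I$ is stable under subquotients and extensions. A module with weights in $I$ and in $I'$ has weights in $I\cap I'$. Weights add under tensor products and change sign under duality. The module $K(1)$ has weight $-2$.

(ii) Having weights in $I$ is preserved and reflected by finite base extension, and by restriction of scalars along a finite extension of $k$.
\end{lem}

\begin{proof}
By Lemma \ref{models}, subquotients of strictly pure modules are strictly pure of the same weight. By the same lemma, two models of one module become isomorphic after enlarging $A$. So a nonzero strictly pure module has only one weight. Assertion (i) now follows from the Jordan--H\"older theorem.

Invariance under finite extensions of $k$, and under $\otimes_LL'$, follows from the definition by taking composita. Suppose that $A$ contains the residue field $\F_{q^f}$ of $L'$. Then $K_A\otimes_LL'$ has $f$ factors, permuted cyclically by $\sigma$. Passing to one factor, with the operator $\varphi^f$, is an equivalence onto the $\varphi$-modules defined with $L'$ in place of $L$. It does not change the characteristic polynomials. This proves the assertion on base extension. Finally, a restriction of scalars of $V$ becomes, over a Galois closure, the direct sum of the conjugates of $V$.
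\end{proof}

\begin{lem}
\label{det}
Let $V$ be a $\varphi$-module over $k$. If $V\otimes V^\vee$ is pure of weight $0$ and $\det V$ has finite order, then $V$ is pure of weight $0$.
\end{lem}

\begin{proof}
After a finite base extension, the constituents of $V\otimes V^\vee$ are strictly pure. Replace $V$ by its semisimplification. As $\varphi$-modules form a Tannakian category in characteristic $0$, the object $V\otimes V^\vee$ is now semisimple. It is therefore strictly pure.

By Lemma \ref{models}, its algebra structure descends to a central simple $K_\circ$-algebra stable under $\varphi$. This algebra is split. Indeed, its Severi--Brauer variety is smooth and has a $K$-point, and $K_\circ$ is henselian. In a suitable basis of $V$, the matrix of $\varphi$ thus normalizes $\mathrm M_r(K_\circ)$. By Skolem--Noether, it equals $c\Phi$ with $c\in K^\times$ and $\Phi\in\mathrm{GL}_r(K_\circ)$.

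The hypothesis on $\det V$ gives $n\geq1$ and $b\in K^\times$ with $c^n\sigma(b)/b\in K_\circ$. Multiplying $b$ by an element of $K_\circ^\times$, we may take it so close to $1$ that $b=e^n$ with $e\in K$. Then $c\,\sigma(e)/e$ is algebraic over $K_\circ$, so it lies in $K_\circ$. Rescaling the basis by $e$ gives a model of $V$. After enlarging $A$, the eigenvalues on any closed fiber all have the same absolute value, and their product is a root of unity. The lemma follows.
\end{proof}

\subsection{Mixedness for $F$-isocrystals and $F$-complexes}

\begin{dfn}
\label{def-complex}
(i) An $F$-isocrystal $E$ \emph{has weights in $I$} if each closed fiber $E_y$, a $\varphi$-module over $k(y)$, has weights in $I$. This defines mixed and pure $F$-isocrystals.

(ii) A complex $\E\in D(X)$ is \emph{mixed} if $\HH^mi_x^!\E$ is mixed for every closed point $x$ and every $m$. A mixed complex lies in $D_{\geq w}(X)$ if each $\HH^mi_x^!\E$ has weights $\geq w+m$. It lies in $D_{\leq w}(X)$ if each $\HH^mi_x^+\E$ has weights $\leq w+m$. It is \emph{pure of weight $w$} if it lies in both.
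\end{dfn}

We allow $w=-\infty$ in $D_{\geq w}$, which then denotes the class of mixed complexes. By Lemma \ref{point}, $D_{\geq w}$ is stable under extensions and direct summands, and $D_{\geq w}[1]=D_{\geq w+1}$. Remark \ref{compare} compares the definition with that of \cite{AC}.

\section{Spreading out $F$-isocrystals on curves}

In this section, $X$, $Z$ and $C$ are as in \ref{curves}.

\subsection{Frobenius pull-back in families}

\begin{empt}
\label{families}
The pointed curve $(X,Z)$ is defined over a smooth $\F_q$-subalgebra $A_0\subset k$. Deformations of pointed curves are unobstructed, so it lifts to a projective pointed curve over a formally smooth $p$-adic lifting of $A_0$. This ring maps to $W(A)$, where $A$ is the perfection of $A_0$. We may thus assume that $(\X,\ZZ)$ is defined over $W(A)$.

Let $B$ be a $p$-adically complete $\V_A$-algebra without $p$-torsion. Let $\Crys(B)$ be the category of vector bundles on $\X_B$ with a logarithmic connection relative to $B$ which is quasi-nilpotent modulo $p$. By \cite[6.2]{Ka} and formal GAGA, these are the finite locally free logarithmic crystals on $(\X,\ZZ)_{B/p}$ over $B$. Here formal GAGA is used only for vector bundles, and needs no noetherian hypothesis \cite{St}.

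Suppose that $B$ has an endomorphism $\sigma$ compatible with that of $\V_A$. Base change by $\sigma$, followed by pull-back of crystals along the relative $q$-Frobenius, gives a functor
\[
F^*\colon\Crys(B)\to\Crys(B).
\]
It also gives a $\sigma$-linear map from the logarithmic de Rham cohomology of $\E$ to that of $F^*\E$. Pull-back of crystals commutes with change of $B$. In particular, let $B=\V_A\langle T\rangle$, with $\sigma$ acting on the coefficients. Write $\E|_x\in\Crys(\V)$ for the fiber at $T=x\in\V^n$. Then
\begin{equation}
\label{fiber}
(F^*\E)|_{\sigma x}\cong F^*(\E|_x).
\end{equation}
\end{empt}

\begin{dfn}
A \emph{model} of a unipotent $F$-isocrystal $E$ on $C$ is an object $\E\in\Crys(\V_A)$, for some $A\in\mathcal A$, with an isomorphism $F^*\E[1/p]\cong\E[1/p]$, which gives $E$ over $K$. By (C3), each closed point $s$ of $\Spec A$ then gives a unipotent $F$-isocrystal $E_s$ on the curve $C_s$ over $\kappa(s)$.
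\end{dfn}

\begin{lem}
\label{special}
Let $E$ have a model, and let $y\in C(k)$. After enlarging $A$, each of the $\varphi$-modules
\[
E_y,\qquad\gr_iE_z,\qquad H^m_\rig(C,E),\qquad H^1_{\mathrm{par}}(C,E)
\]
has a model whose fiber at every closed point $s$ is the corresponding object for $E_s$.
\end{lem}

\begin{proof}
Extend $y$ to a section of $\X\setminus\ZZ$. The fibers of $\E[1/p]$ along $y$ and $z$ are finite projective $K_A$-modules, and its logarithmic de Rham cohomology is computed by a perfect complex. These commute with base change to $K$ and to $K_{\kappa(s)}$. So do the residues, the map $\mathrm{res}$, and the Frobenius maps.

Now $K_\circ=\bigcup K_A$ is a field. Hence any finite collection of maps between finite projective $K_A$-modules acquires free kernels, images and cokernels after enlarging $A$. These then commute with every base change. Each object in the statement is obtained by finitely many such operations. Its Frobenius map is bijective over $K$, hence over $K_A$ for large $A$.
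\end{proof}

\subsection{Existence of models}

\begin{thm}
\label{spread}
Let $E$ be an absolutely simple unipotent $F$-isocrystal on $C$. There is a $\varphi$-module $\lambda$ of rank one over $k$ such that $E\otimes\lambda$ has a model with absolutely simple closed fibers.
\end{thm}

\begin{proof}
Let $r$ be the rank of $E$. We regard $E$ as a logarithmic connection on $\X_K$. By (C3), it is the generic fiber of some $\E_1\in\Crys(\V)$.
\medskip

\noindent\textbf{1)} \emph{The moduli space.} Let $\mathcal C$ be the stack over $\Lambda$ of rank $r$ bundles on $\X$ with a logarithmic connection. It is algebraic and locally of finite type, being affine and of finite type over the stack of bundles. The geometrically stable connections of degree $0$ form an open substack $\mathcal C^{\mathrm s}$ of $\mathcal C_{K_\circ}$. This substack is a $\mathbb G_m$-gerbe over a quasi-projective $K_\circ$-scheme $M$; see \cite{Ni}, \cite{Si}, and \cite[Theorem 1.1]{La} for general base rings.

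In characteristic $0$, a logarithmic connection with nilpotent residues has degree $0$, and so has each horizontal subbundle. For such a connection, geometric stability is therefore equivalent to absolute simplicity. By (C2), $E$ is a $K$-point of $\mathcal C^{\mathrm s}$. Let $m\in M(K)$ be its image.

The obstructions to deforming $E$ lie in the second logarithmic de Rham cohomology group of $E\otimes E^\vee$. By Serre duality, this group is dual to the space of horizontal endomorphisms of $E$ vanishing along $Z$. That space is zero, because $\End(E)=K$ and $Z\neq\emptyset$. Hence $\mathcal C^{\mathrm s}$ is smooth at $E$, and $M$ is smooth at $m$.

By \cite[6.3]{LM} and Hensel's lemma, there are a smooth morphism $U=\Spec R\to\mathcal C$, with $R$ of finite type over $\Lambda$, and a point $u\in U(\V)$ lifting $\E_1$. Near the generic point $u_K$ of $u$, the scheme $U_{K_\circ}$ has a smooth morphism $\pi$ to $M$. Choose an \'etale morphism $f\colon M_0\to\A^n_{K_\circ}$ on an open neighborhood $M_0$ of $m$.
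\medskip

\noindent\textbf{2)} \emph{A family through $E$.} We construct $a\in K_\circ^n$, $x\in\V^n$, an integer $N$, and $\FF\in\Crys(\V_A\langle T_1,\dots,T_n\rangle)$ such that
\[
f(m)=a+\varpi^{2N}x,\qquad\FF|_x[1/p]\cong E.
\]
Complete $t:=f\circ\pi$ to a system $(t,t')$ of \'etale coordinates on $U_{K_\circ}$ at $u_K$. Near $u_K$, this scheme is open in the zero locus of a square system of polynomials $P(t,t',y)$ in further variables $y$, with coefficients in $K_\circ$ and with $\partial P/\partial y$ invertible at $u_K$.

Choose $(a,a',c)$ with coordinates in $K_\circ$, congruent to the coordinates of $u_K$ modulo $\varpi^{2N}$. For large $N$, the system
\[
\varpi^{-N}\Bigl(\frac{\partial P}{\partial y}(a,a',c)\Bigr)^{-1}P\bigl(a+\varpi^{2N}T,\ a',\ c+\varpi^NY\bigr)
\]
has coefficients in some $\V_A$ and is congruent to $Y$ modulo $\varpi$. By Hensel's lemma, it has a zero $Y(T)$ with entries in $\varpi\V_A\langle T\rangle$.

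The finitely many generators of $R$ are rational functions of $(t,t',y)$ over $K_\circ$, regular at $u_K$. Substitute $(a+\varpi^{2N}T,a',c+\varpi^NY(T))$ in them. For large $N$ the results lie in $\Lambda\langle T\rangle[1/p]$, and they tend to the values at $u$ as $N\to\infty$. For large $N$ we thus obtain a homomorphism
\[
\theta\colon R\to\Lambda\langle T\rangle
\]
which is congruent to $u$ modulo $p\V\langle T\rangle$.

Let $\FF$ be the connection defined by $\theta$. It descends to some $\V_A\langle T\rangle$. Over $(\V/p)[T]$, which contains $(\V_A/p)[T]$, it is the constant family $\E_1/p$. Hence it is quasi-nilpotent.

Put $x:=\varpi^{-2N}(f(m)-a)$. For large $N$, the connection $\FF|_x[1/p]$ defines a point of $M_0(K)$ close to $m$, with the same image as $m$ under $f$. Since $f$ is \'etale, this point is $m$. So $\FF|_x[1/p]$ and $E$ are isomorphic over an algebraic closure of $K$. They are then isomorphic over $K$, as $\Hom$ commutes with field extensions and is one-dimensional.
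\medskip

\noindent\textbf{3)} \emph{The difference equation.} By \eqref{fiber}, the fiber of $F^*\FF[1/p]$ at $\sigma x$ is $F^*E\cong E$. Stability is an open condition. Hence there is $h\in\Lambda\langle T'\rangle$ with $h(\sigma x)\neq0$ such that $F^*\FF$, written in the variables $T'$, defines a morphism
\[
\Spec\Lambda\langle T'\rangle[1/ph]\to M_0
\]
sending $\sigma x$ to $m$. After replacing $h$ by a power, its composite with $f$ is $g/h$, with $g\in\Lambda\langle T'\rangle[1/p]^n$. Therefore
\[
G(T,T'):=h(T')\,(a+\varpi^{2N}T)-g(T')
\]
vanishes at $(x,\sigma x)$. Its derivative in $T$ there is the nonzero scalar $\varpi^{2N}h(\sigma x)$. Proposition \ref{key} gives $x\in\Lambda^n$.
\medskip

\noindent\textbf{4)} \emph{Conclusion.} After enlarging $A$, the fiber $\E:=\FF|_x$ is defined over $\V_A$. The space $\Hom(F^*\E_{K_\circ},\E_{K_\circ})$ is a line spanned by an isomorphism, because this holds over $K$. That isomorphism and its inverse are defined over $K_A$ for large $A$. It differs from the Frobenius structure of $E$ by an element of $K^\times$, which defines $\lambda$.

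Finally, the locus in $\Spec K_A$ where $\E$ is geometrically stable is open and nonempty. A nonzero element of $K_A$ becomes invertible after enlarging $A$. We may thus assume that this locus is everything. By (C2), all closed fibers are then absolutely simple.
\end{proof}

\begin{cor}
\label{rankone}
Let $\mu$ be the number of roots of unity in $L$. For any $F$-isocrystal $E$ of rank one on $C$, the isocrystal underlying $E^{\otimes\mu^2}$ is trivial.
\end{cor}

\begin{proof}
Unit-root $F$-isocrystals on a curve are equivalent to $L$-representations of $\pi_1$ with finite local monodromy \cite{Cr87}, \cite{Ts}. After a twist, $E$ is thus given by a character with values in $\mathcal O_L^\times$, whose $\mu$-th power is unramified on $X$. Hence $E':=E^{\otimes\mu}$ is unipotent. By Theorem \ref{spread}, we may assume that it has a model.

Take $A$ so large that Lemma \ref{special} holds for $H^0_\rig(C,E'^{\otimes\mu})$, and choose a closed point $s$. A twist of $E'_s$ is again given by a character with finite local monodromy. By class field theory, its restriction to the geometric fundamental group has finite order, and this order divides $\mu$. So $(E'_s)^{\otimes\mu}$ has a nonzero horizontal section. The same then holds for $E'^{\otimes\mu}$.
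\end{proof}

\subsection{Weights on curves}

\begin{prop}
\label{P}
Let $E$ be an absolutely simple unipotent $F$-isocrystal on $C$, let $y\in C(k)$, and put $P:=E\otimes E_y^\vee$. Then $P$ is pure of weight $0$, and $H^m_\rig(C,P)$ has weights $\geq m$.
\end{prop}

\begin{proof}
Twisting $E$ by a $\varphi$-module of rank one does not change $P$. So we may assume that $E$ has a model as in Theorem \ref{spread}. Then $P$ has a model with closed fibers $P_s=E_s\otimes(E_s)_y^\vee$. By Theorem \ref{finite} (i), each $P_s$ is pure of weight $0$.

Let $y'$ be a closed point of $C$. Lemma \ref{special}, applied over $k(y')$, shows that $P_{y'}$ is pure of weight $0$. The group $H^0_\rig(C,P)$ embeds in $P_y$, and $H^2_\rig(C,P)=0$ because $C$ is affine. By Lemma \ref{special} and Theorem \ref{finite} (ii), $H^1_{\mathrm{par}}(C,P)$ is pure of weight $1$, and $\gr_iP_z$ is pure of weight $i$. Hence $(\coker N_z)(-1)$ has weights $\geq2$, and $H^1_\rig(C,P)$ has weights $\geq1$.
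\end{proof}

\begin{thm}
\label{curvecase}
Let $E$ be an $F$-isocrystal on a smooth connected variety $Y$.

(i) If one closed fiber of $E$ has weights in $I$, then $E$ has weights in $I$.

(ii) Suppose that $Y$ is a curve and that $E$ has weights $\geq w$, where $w\in\R\cup\{-\infty\}$. For every sufficiently small dense open subset $Y_1$, the group $H^m_\rig(Y_1,E)$ has weights $\geq w+m$.
\end{thm}

\begin{proof}
Any two closed points of $Y$ are joined by a chain of images of smooth connected curves. In (i), it therefore suffices to compare the fibers at two points of a smooth affine curve.

In both parts, choose a cover as in (C1). In (ii), shrink $Y$ so that it is affine and the cover is \'etale. The cohomology of $E$ is then a direct summand of that of its pull-back. We may thus replace $Y$ by the cover. After a finite base extension and passage to a component, $Y$ is a curve $C$ as in \ref{curves}, the given points are rational, and $C(k)\neq\emptyset$.

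By Lemmas \ref{decomp} and \ref{point}, we may further assume that $E=E_1\otimes V$, with $E_1$ absolutely simple and unipotent. For any $y\in C(k)$, the $F$-isocrystal $E$ is a direct summand of
\[
E\otimes E_{1,y}^\vee\otimes E_{1,y}\cong P\otimes E_y,\qquad P:=E_1\otimes E_{1,y}^\vee.
\]
The fibers of $P\otimes E_y$ are the $P_{y'}\otimes E_y$, and its cohomology is $H^m_\rig(C,P)\otimes E_y$. Both assertions follow from Proposition \ref{P}.
\end{proof}

\section{Theory of weights}

\subsection{Stability under direct images}

Lower bounds $w$ are allowed to be $-\infty$ in this subsection and the next.

\begin{thm}
\label{direct}
The functors $f^!$ and $f_+$ preserve $D_{\geq w}$, and $\tot$ sends $D_{\geq w}\times D_{\geq w'}$ to $D_{\geq w+w'}$.
\end{thm}

\begin{proof}
The assertions on $f^!$ and $\tot$ follow from (F1) and Lemma \ref{point}. Consider the statement:
\begin{quote}
$(S_d)$\quad If $\dim X\leq d$ and $\E\in D_{\geq w}(X)$, then $H^m(X,\E)$ has weights $\geq w+m$.
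\end{quote}
By base change and Lemma \ref{point} (ii), $(S_d)$ implies the assertion on $f_+$ whenever the fibers of $f$ have dimension at most $d$. The same lemma gives $(S_0)$.

Let $d\geq1$, and assume $(S_{d-1})$. The localization triangle allows us to shrink $X$. We may thus take $X$ smooth, affine and connected of dimension $d$, with $\HH^j\E=\spp E_j$ for all $j$.

Suppose that $d=1$. By (F4) we have $E_{j,x}=\HH^{j+1}i_x^!\E$, so $E_j$ has weights $\geq w+j+1$. After shrinking $X$, Theorem \ref{curvecase} (ii) shows that
\[
H^m(X,\spp E_j[-j])=H^{m-j+1}_\rig(X,E_j)(1)
\]
has weights $\geq w+m$. This proves $(S_1)$.

If $d\geq2$, choose a dominant morphism $g\colon X\to\A^1$. Its fibers have dimension at most $d-1$. Hence $g_+\E\in D_{\geq w}(\A^1)$, and $(S_1)$ applies.
\end{proof}

\subsection{Intermediate extension and duality}

In contrast with \cite[4.2.2]{AC}, the module in the next theorem is not assumed to be mixed along $Z$.

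\begin{thm}
\label{gabber}
Let $i\colon Z\to X$ be a closed immersion, and let $\M$ be a module on $X$ with $\HH^0i^!\M=0$. If the restriction of $\M$ to $X\setminus Z$ lies in $D_{\geq w}$, then so does $\M$.
\end{thm}

\begin{proof}
We may assume that $X$ is affine, and we use induction on $\dim X$. The case of dimension $0$ is clear.
\medskip

\noindent\textbf{1)} \emph{Reduction to finite $Z$.} Take a function $X\to\A^1$. For a closed point $t$ of $\A^1$, write $i_t$ for the inclusion of the fiber over $t$, in $X$ or in $Z$. A module has finite length, so it has nonzero submodules supported on only finitely many fibers. Hence, for all but finitely many $t$,
\[
\HH^0i_t^!\M=0,\qquad\HH^0i_t^!(\HH^1i^!\M)=0,\qquad\dim X_t<\dim X.
\]
For such $t$, the complex $\M_t:=i_t^!\M[1]$ is a module. It lies in $D_{\geq w+1}$ outside $Z_t$. Since $i^!\M$ is in degrees $\geq1$, we have
\[
\HH^0i^!\M_t=\HH^1(i_t^!i^!\M)=\HH^0i_t^!(\HH^1i^!\M)=0.
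\]
By induction, $i_t^!\M\in D_{\geq w}$. Apply this to each coordinate of a closed embedding of $X$ in an affine space. We find that $\M$ lies in $D_{\geq w}$ outside a finite subset of $Z$. We replace $Z$ by this subset.
\medskip

\noindent\textbf{2)} \emph{If $\rho\colon X'\to X$ is finite \'etale, then $H^m(X',\rho^!\M)$ has weights $\geq w+m$.} For $m>0$ the group vanishes, because $X'$ is affine. Let $m\leq0$. The complex $i^!\M$ is in degrees $\geq1$ and $Z$ is finite. So the group injects into $H^m(X'\setminus\rho^{-1}Z,\rho^!\M)$, and Theorem \ref{direct} applies.
\medskip

\noindent\textbf{3)} \emph{Recovering the fibers along $Z$.} Let $\alpha\colon\A^1\to\A^1$ be the cover $z\mapsto z^p-z$. The trace gives a decomposition $\alpha_+\omega=\omega\oplus\mathcal L$. We have $H^*(\A^1,\mathcal L)=0$ and $i_0^!\mathcal L=K^{p-1}$. Choose equations $f_1,\dots,f_n$ of $Z$, and put
\[
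h\colon X\times\A^n\to\A^1,\quad(x,y)\mapsto\sum y_af_a(x),\qquad\qquad\mathcal N:=\pr_1^!\M\tot h^!\mathcal L.
\]
Let $\beta$ be the pull-back of $\alpha$ along $h$. By (F1), $\mathcal N$ is a direct summand of $\beta_+\beta^!\pr_1^!\M$. Over a closed point of $\A^n$, the source of $\beta$ is finite \'etale over $X$. Hence $\pr_{2+}\mathcal N\in D_{\geq w}$, by base change and 2). By Theorem \ref{direct}, $H^m(X\times\A^n,\mathcal N)$ has weights $\geq w+m$.

On the other hand, let $x$ be a closed point of $X$, and let $h_x$ be the restriction of $h$ to $\A^n_{k(x)}$. Then $i_x^!\pr_{1+}\mathcal N$ is the tensor product of $i_x^!\M$ with the cohomology complex of $h_x^!\mathcal L$. If $x\notin Z$, then $h_x$ is a nonzero linear form, and this complex vanishes. If $x\in Z$, then $h_x=0$, and the complex is $K_{k(x)}^{p-1}(n)[2n]$. Thus $\pr_{1+}\mathcal N$ is supported on $Z$, and
\[
H^{m-2n}(X\times\A^n,\mathcal N)\cong\bigoplus_{x\in Z}(\HH^mi_x^!\M)(n)^{\oplus(p-1)}.
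\]
The left side has weights $\geq w+m-2n$. Hence $\HH^mi_x^!\M$ has weights $\geq w+m$.
\end{proof}

\begin{thm}
\label{sq}
A complex $\E\in D(X)$ lies in $D_{\geq w}$ if and only if, for every $m$, every simple subquotient of $\HH^m\E$ lies in $D_{\geq w+m}$.
\end{thm}

\begin{proof}
The condition is sufficient, because $D_{\geq w}$ is stable under extensions. The condition is itself stable under extensions. We prove that it is necessary by induction on $\dim X$.

We may take $X$ reduced. Choose a dense smooth affine open subset $j\colon U\to X$ on which all simple subquotients of all $\HH^mj^!\E$ come from $F$-isocrystals. The extraordinary fibers of such modules at a given point lie in one fixed degree. Hence every simple subquotient $\FF$ of $\HH^mj^!\E$ lies in $D_{\geq w+m}$.

The functor $j_+$ is t-exact. By localization and induction, it suffices to show that the simple subquotients of $j_+\FF$ lie in $D_{\geq w+m}$. Consider
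\[
0\to j_{!+}\FF\to j_+\FF\to\mathcal Q\to0.
\]
The first term is simple, and lies in $D_{\geq w+m}$ by Theorem \ref{gabber}. The second lies there by Theorem \ref{direct}. So $\mathcal Q$, an extension of $j_{!+}\FF[1]$ by $j_+\FF$, lies there too. It is supported on $X\setminus U$, and the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of parts (i) and (ii) of the Main Theorem]
We first show that $\DD$ preserves mixedness. By Theorem \ref{sq} and the t-exactness of $\DD$, it suffices to treat a simple mixed module $\M$. Replace $X$ by the support of $\M$. On a dense smooth open subset $U$ we have $\M|_U=\spp E$, with $E$ mixed. By (F4), $\DD\M$ is mixed on $U$. It is simple, so it has no nonzero submodule supported outside $U$. Theorem \ref{gabber} with $w=-\infty$ shows that it is mixed.

Since $i_x^+=\DD\,i_x^!\,\DD$, duality now exchanges $D_{\geq w}$ and $D_{\leq-w}$. The rest of (i) consists of Theorem \ref{direct} and its dual.

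In (ii), closed immersions are covered by (i), so let $j$ be open. By (F3) and Theorem \ref{gabber}, $j_{!+}\M\in D_{\geq w}$. In the same way, $\DD j_{!+}\M=j_{!+}\DD\M$ lies in $D_{\geq-w}$. Hence $j_{!+}\M$ is pure of weight $w$.
\end{proof}

\subsection{Purity of absolutely simple $F$-isocrystals}

To prove (iii), we need one curve on which a given isocrystal remains absolutely simple. We first establish a weak Lefschetz theorem for horizontal sections.

\begin{lem}
\label{lefschetz}
Let $Y\subset\PP^n$ be a smooth affine geometrically connected subvariety of dimension $d\geq2$, and let $E$ be an $F$-isocrystal on $Y$. For all closed points $t$ in a dense open subset of the dual space $\check\PP^n$, the hyperplane section $Y_t$ is smooth of dimension $d-1$, and
\[
H^0_\rig(Y,E)\otimes K_{k(t)}\to H^0_\rig(Y_t,E)
\]
is bijective.
\end{lem}

\begin{proof}
Smoothness is Bertini's theorem. A horizontal section is determined by one fiber, so the map is injective. We compare dimensions, ignoring Tate twists.

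Let $\M$ be the direct image of $\spp E$ on $\PP^n$. It is a module by (F2). Put $\FF:=\pr_1^!\M[-n]$, a module on $\PP^n\times\check\PP^n$. Let $i$ be the inclusion of the universal hyperplane, and let $\pi_1,\pi_2$ be its projections. Its complement is affine over $\check\PP^n$. By the duals of (F2) and of the localization triangle,
\[
\HH^m\pr_{2+}\FF\cong\HH^m\pi_{2+}i^+\FF\qquad\text{for }m\leq-2.
\]
As $\pr_1$ and $\pi_1$ are smooth, we have $i^+\FF\cong\pi_1^!\M[2-n]$.

Restrict to a dense open subset of $\check\PP^n$ on which all cohomology modules of the two direct images come from $F$-isocrystals. There, the rank of $\HH^m$ is the dimension of $\HH^{m+n}i_t^!$. By base change and (F4), the two ranks are $\dim H^{m+d}_\rig(Y,E)$ and $\dim H^{m+d}_\rig(Y_t,E)$. Take $m=-d$.
\end{proof}

\begin{prop}
\label{onecurve}
Let $E$ be an absolutely simple $F$-isocrystal on a smooth affine geometrically connected variety $Y$ of positive dimension. After a finite base extension, there is a smooth affine geometrically connected curve $C\subset Y$ such that $E|_C$ is absolutely simple.
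\end{prop}

\begin{proof}
Let $r$ be the rank of $E$, let $\mu$ be the number of roots of unity in $L_r$, and put
\[
E^{(m)}:=\mathrm{Sym}^{\mu^2}\bigl(\textstyle\bigwedge^mE\bigr)\qquad(0\leq m<r).
\]
Apply Lemma \ref{lefschetz} repeatedly, enlarging $k$ but not $L$. We obtain a smooth affine curve $C$ such that all the maps $H^0_\rig(Y,E^{(m)})\to H^0_\rig(C,E^{(m)})$ are bijective. The case $m=0$ shows that the successive sections are geometrically connected. We may assume that the points at infinity of $C$ are rational, and that there is $y\in C(k)$.

By Lemma \ref{decomp}, after a base extension with $L'=L_r$, the isocrystal $E|_C$ contains an absolutely simple subobject $W$ which admits a Frobenius structure. Suppose that its rank $m$ is less than $r$. By Corollary \ref{rankone}, the line $(\det W)^{\otimes\mu^2}\subset E^{(m)}|_C$ is spanned by a horizontal section. This section extends to $Y$.

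Let $G\subset\mathrm{GL}(E_y)$ be the Tannakian group of the isocrystal $E$ on $Y$. It fixes the value of that section at $y$. The Pl\"ucker and Veronese maps are closed immersions, so $G$ stabilizes $W_y$. This contradicts the simplicity of $E$. Hence $W=E|_C$.
\end{proof}

\begin{thm}
\label{endpure}
If $E$ is an absolutely simple $F$-isocrystal on a smooth geometrically connected variety $Y$, then $E\otimes E^\vee$ is pure of weight $0$.
\end{thm}

\begin{proof}
If $Y$ is a point, then $E$ has rank one and there is nothing to prove. Otherwise, by Theorem \ref{curvecase} (i), it suffices to treat one closed fiber. We may thus shrink $Y$, and by Proposition \ref{onecurve} we may assume that $Y$ is a curve.

Shrink $Y$ again and extend the base. By (C1), there is a finite \'etale cover $\pi\colon C\to Y$, with $C$ as in \ref{curves} and with a point $y\in C(k)$, such that $\pi^*E$ is unipotent. By Lemma \ref{decomp}, we may assume that the isocrystal $\pi^*E$ contains the underlying isocrystal of an absolutely simple $F$-isocrystal $E_1$. Put
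\[
P:=\pi_*(E_1\otimes E_{1,y}^\vee).
\]
It is pure of weight $0$, by Proposition \ref{P} and Lemma \ref{point} (ii).

Let $V$ be the $\varphi$-module of homomorphisms of isocrystals $P\to E$. It is nonzero, since $\pi_*$ is left adjoint to $\pi^*$. The canonical morphism of $F$-isocrystals $P\to E\otimes V^\vee$ is surjective, because $E$ is absolutely simple. So $E\otimes V^\vee$ is pure of weight $0$. Its tensor product with its dual is pure of weight $0$, and contains $E\otimes E^\vee$.
\end{proof}

\begin{proof}[Proof of part (iii) of the Main Theorem]
The first assertion follows from Theorem \ref{endpure} and Lemma \ref{det}, applied to each closed fiber. The last assertion is Theorem \ref{curvecase} (i).

For the second, Lemma \ref{decomp} reduces us to the following claim: an absolutely simple $E$, of rank $r$, becomes pure of weight $0$ after a finite base extension and a twist by a $\varphi$-module of rank one. Choose a rational point $y$. In a basis of $\det E_y$, Frobenius is given by some $c\in K^\times$. After adjoining an $r$-th root of a uniformizer to $L$, we have $c=\varpi^{ra}u$ with $u\in\V^\times$. For any $N$, the congruence $u\,\sigma(b)/b\equiv1\pmod{\varpi^N}$ has a unit solution $b$ after a finite extension of $k$. For large $N$, this makes $c\,\sigma(b)/b$ an $r$-th power. Hence some twist of $E$ has trivial $\det E_y$. By Theorem \ref{endpure} and Lemma \ref{det}, its fiber at $y$ is pure of weight $0$. Theorem \ref{curvecase} (i) proves the claim.
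\end{proof}

\begin{rem}
\label{compare}
Suppose that $E$ in (iii) is mixed. Each factor $V$ is then mixed, being a direct summand of $P_y^\vee\otimes(P\otimes V)_y$. So, after a finite base extension, $E$ is a successive extension of pure $F$-isocrystals. It follows that a complex is mixed exactly when, along some smooth stratification, the cohomology modules of its extraordinary restrictions are $F$-isocrystals of this kind. This is the definition \cite[2.1.3, 2.2.2]{AC}, with finite extensions of scalars allowed. When $k$ is finite, every $\varphi$-module is mixed, and hence so is every complex.
\end{rem}

\subsection{The hypothesis on the base field}

Here $k\supset\F_q$ is any perfect field. Whatever definition of weights one adopts, part (i) of the Main Theorem forces $H^n_\rig(Y/K)$ to have weights $\geq n$ for smooth $Y$. Let us say that \emph{weights exist over $k$} if there is a class of $\varphi$-modules over $k$, thought of as those of positive weights, with three properties:
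\begin{itemize}
\item it is stable under subobjects;
\item it contains $H^n_\rig(Y/K)$ for all smooth projective $Y$ and all $n\geq1$;
\item it does not contain the unit object.
\end{itemize}
By Theorem \ref{direct} and Lemma \ref{point} (i), weights exist over every admissible field. Indeed, (F4) gives the bound on $H^n_\rig(Y/K)$ for smooth affine $Y$, and Mayer--Vietoris gives it for all smooth $Y$.

\begin{prop}
\label{sharp}
(i) If $k$ contains the $\Z_p$-extension of $\F_p$, or contains $\F_p(\!(t)\!)$, then weights do not exist over $k$.

(ii) Let $k$ be the perfect closure of a finitely generated extension of an algebraic extension $k_0$ of $\F_p$. Then weights exist over $k$ if and only if $k$ is admissible.
\end{prop}

\begin{proof}
Suppose that $k$ contains the $\Z_p$-extension, and take an ordinary elliptic curve $B$ over $\F_p$. The unit-root line in its first cohomology group corresponds to a character $\mathrm{Gal}(\overline\F_p/\F_p)\to\Z_p^\times$. The $(p-1)$-th power of this character has pro-$p$ image, so it is trivial over $k$. By the K\"unneth formula, the unit object embeds in $H^{p-1}_\rig(B_k^{p-1}/K)$.

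If $k\supset\F_p(\!(t)\!)$, let $B$ be the Tate curve. Its $p$-divisible group has the constant quotient $\Q_p/\Z_p$. Hence the unit object embeds in $H^1_\rig(B_k/K)$. This proves (i).

For (ii), assume that weights exist over $k$. By (i), the procyclic group $\mathrm{Gal}(k_0/\F_p)$ has finite $p$-part. Write $k=k_0k_1$, where $k_1$ is the perfect closure of a finitely generated field. Then $\mathrm{Gal}(k/k_1)$ embeds in $\mathrm{Gal}(k_0/\F_p)$. Hence every sufficiently large finite extension of $k_1$ inside $k$ satisfies $(*)$, and $k$ is admissible.
\end{proof}

\begin{thebibliography}{Ab18}

\bibitem[Ab14]{Ab14} T.~Abe, Explicit calculation of Frobenius isomorphisms and Poincar\'e duality in the theory of arithmetic $\mathcal D$-modules, \emph{Rend. Semin. Mat. Univ. Padova} 131 (2014).

\bibitem[Ab18]{Ab18} T.~Abe, Langlands correspondence for isocrystals and the existence of crystalline companions for curves, \emph{J. Amer. Math. Soc.} 31 (2018).

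\bibitem[AC]{AC} T.~Abe and D.~Caro, Theory of weights in $p$-adic cohomology, \emph{Amer. J. Math.} 140 (2018); arXiv:1303.0662.

\bibitem[AE]{AE} T.~Abe and H.~Esnault, A Lefschetz theorem for overconvergent isocrystals with Frobenius structure, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019).

\bibitem[AY]{AY} T.~Abe and H.~Yu, A Lefschetz fixed-point formula for moduli of isocrystals, arXiv:2612.37293.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, Faisceaux pervers, \emph{Ast\'erisque} 100 (1982).

\bibitem[Ca06]{Ca06} D.~Caro, D\'evissages des $F$-complexes de $\mathcal D$-modules arithm\'etiques en $F$-isocristaux surconvergents, \emph{Invent. Math.} 166 (2006).

\bibitem[Ca07]{Ca07} D.~Caro, $F$-isocristaux surconvergents et surcoh\'erence diff\'erentielle, \emph{Invent. Math.} 170 (2007).

\bibitem[Cr87]{Cr87} R.~Crew, $F$-isocrystals and $p$-adic representations, \emph{Proc. Sympos. Pure Math.} 46, Part 2 (1987).

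\bibitem[Cr98]{Cr98} R.~Crew, Finiteness theorems for the cohomology of an overconvergent isocrystal on a curve, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 31 (1998).

\bibitem[De80]{De80} P.~Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).

\bibitem[De15]{De15} P.~Deligne, Comptage de faisceaux $l$-adiques, \emph{Ast\'erisque} 369 (2015).

\bibitem[EG]{EG} H.~Esnault and M.~Groechenig, Cristallinity of rigid flat connections revisited, arXiv:2309.15949.

\bibitem[Hu]{Hu} A.~Huber, Mixed perverse sheaves for schemes over number fields, \emph{Compositio Math.} 108 (1997).

\bibitem[Ka]{Ka} K.~Kato, Logarithmic structures of Fontaine--Illusie, in \emph{Algebraic analysis, geometry, and number theory}, Johns Hopkins Univ. Press, 1989.

\bibitem[Ke03]{Ke03} K.~S.~Kedlaya, Semistable reduction for overconvergent $F$-isocrystals on a curve, \emph{Math. Res. Lett.} 10 (2003).

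\bibitem[Ke06]{Ke06} K.~S.~Kedlaya, Fourier transforms and $p$-adic `Weil II', \emph{Compos. Math.} 142 (2006).

\bibitem[Ke07]{Ke07} K.~S.~Kedlaya, Semistable reduction for overconvergent $F$-isocrystals I, \emph{Compos. Math.} 143 (2007).

\bibitem[Ke22]{Ke22} K.~S.~Kedlaya, \'Etale and crystalline companions I, \emph{\'Epijournal G\'eom. Alg\'ebrique} 6 (2022).

\bibitem[KW]{KW} R.~Kiehl and R.~Weissauer, \emph{Weil conjectures, perverse sheaves and $l$'adic Fourier transform}, Springer, 2001.

\bibitem[La]{La} A.~Langer, Semistable modules over Lie algebroids in positive characteristic, \emph{Doc. Math.} 19 (2014).

\bibitem[LM]{LM} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[LT]{LT} B.~Le Stum and F.~Trihan, Log-cristaux et surconvergence, \emph{Ann. Inst. Fourier} 51 (2001).

\bibitem[Mo]{Mo} S.~Morel, Mixed $\ell$-adic complexes for schemes over number fields, arXiv:1806.03096.

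\bibitem[Na]{Na} Y.~Nakkajima, Weight filtration and slope filtration on the rigid cohomology of a variety in characteristic $p>0$, \emph{M\'em. Soc. Math. Fr.} 130--131 (2012).

\bibitem[Ni]{Ni} N.~Nitsure, Moduli of semistable logarithmic connections, \emph{J. Amer. Math. Soc.} 6 (1993).

\bibitem[Pe]{Pe} A.~Petrov, Geometrically irreducible $p$-adic local systems are de Rham up to a twist, \emph{Duke Math. J.} 172 (2023).

\bibitem[Sh]{Sh} A.~Shiho, Crystalline fundamental groups II, \emph{J. Math. Sci. Univ. Tokyo} 9 (2002).

\bibitem[Si]{Si} C.~Simpson, Moduli of representations of the fundamental group of a smooth projective variety I, \emph{Publ. Math. IH\'ES} 79 (1994).

\bibitem[St]{St} \emph{The Stacks project}, chapter ``More on Flatness'', section ``Grothendieck's Existence Theorem, IV''.

\bibitem[Ts]{Ts} N.~Tsuzuki, Finite local monodromy of overconvergent unit-root $F$-isocrystals on a curve, \emph{Amer. J. Math.} 120 (1998).

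\end{thebibliography}

\end{document}
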